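\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\begin{center}
{\large\bf Why does region crossing change unknot proper links?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract} We give a short, self-contained proof of Cheng's theorem that a link diagram can be made trivial by region crossing changes exactly when the link is proper. The regions are read off from a single checkerboard coloring, as in the bi-coloring method of Kawamura and of Cheng and Song. We observe that for the purpose of unknotting this choice never has to be corrected at nugatory crossings. The theorem then follows for Shimizu's original move, on every diagram, without matrices, homology or induction.

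\medskip
\noindent{\bf Keywords} region crossing change; unknotting operation; proper link

\noindent{\bf MR(2020) Subject Classification} 57K10}

\section{Introduction}

Several local moves are known to untie every knot when they are combined with Reidemeister moves. Among them are the $\sharp$-operation of Murakami [9] and the polygonal moves of Aida [2], each of which switches the crossings around a region of a special shape. Shimizu [10] studied the move in which the region is arbitrary. A \emph{region} of a link diagram is a connected component of the complement of its projection in the plane, and the \emph{region crossing change} at a region switches, once each, the crossings on its boundary. The move is called an \emph{unknotting operation} on a diagram if some sequence of region crossing changes, with no Reidemeister moves in between, produces a diagram of a trivial link. Knots were settled first.

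\begin{theorem}[Shimizu {[10]}]
On a knot diagram, any one crossing can be switched by region crossing changes while all the others are left as they were.
\end{theorem}

For links there is an obstruction, already visible on the two-crossing diagram of the Hopf link, where every region switches both crossings. Cheng and Gao identified it for two components.

\begin{theorem}[Cheng and Gao {[5]}]
A diagram of a two-component link can be made trivial by region crossing changes exactly when the linking number is even.
\end{theorem}

A link $L=K_1\cup\cdots\cup K_n$ is called \emph{proper} if
\[
\lambda_i=\sum_{j\ne i}\lk(K_i,K_j)
\]
is even for every $i$. The subject of this note is the general answer, due to Cheng.

\begin{theorem}[Cheng {[4]}]
Let $D$ be any diagram of a link $L$. Region crossing change is an unknotting operation on $D$ if and only if $L$ is proper.
\end{theorem}

The proof in [4] rests on the rank of the region--crossing incidence matrix, computed in [5]. It treats three components first, then cycles of components by induction, and finally decomposes an even graph into cycles. Later work, such as that of Dasbach and Russell [7] and of Cheng, Cheng, Xu and Zheng [3], mostly uses a modified move, in which a region switches a crossing once for each of its corners there. This is the \emph{double counting rule} of Ahara and Suzuki [1].

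The closest earlier work is the bi-coloring method of K.~Kawamura [8], which we know through its extension to surfaces by Cheng and Song [6, Section 4]. They show that, under the double counting rule, a set of crossings can be switched exactly when the edges admit a two-coloring that changes at those crossings and has a null-homologous color class. Proposition 3.1 below is the planar case of their argument, with the existence of the coloring expressed as a parity condition, and we claim no credit for it. The idea of taking the black regions of a checkerboard coloring of part of the diagram goes back to [10].

For the original move, such a choice of regions can give the wrong result at nugatory crossings. In [10] and [5] the choice is therefore repaired, one nugatory crossing after another, and [4] relies on this repair. It is remarked in [3] that, even for knots, the proof is much simpler under the double counting rule. Our observation is that the repair can be omitted: the two rules may give different diagrams, but the same regions always give the same \emph{link}. Thus the gain over the bi-coloring route is the removal of a step, not a new way of choosing regions. What remains is a complete proof of Theorem 1.3 in about a page. It uses none of the results quoted above, and it does not need the assumption of [4] that the diagram is non-split.

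Section 2 fixes conventions and compares the two rules. Section 3 proves Theorem 1.3. Section 4, which is not needed for that proof, recovers Cheng's description of the sets of crossings that can be switched.

\section{Corners of a link diagram}

Let $D$ be a diagram of $L=K_1\cup\cdots\cup K_n$. The crossings cut its projection into \emph{edges}; a component without crossings counts as one edge. At each crossing two \emph{strands} meet and form four \emph{corners}. Region crossing changes commute and each is its own inverse, so a sequence of them amounts to a set $S$ of regions. We put
\[
\odd(S)=\{\text{crossings with an odd number of corners in regions of }S\}.
\]

We use two textbook facts. First, closed curves in the plane whose only singularities are finitely many transverse double points admit a checkerboard coloring: color each point off the curves by the parity of their total winding number around it. Second, every diagram has an \emph{unknotting set}, that is, a set of crossings whose switching yields a trivial link: make the diagram descending.

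\begin{proposition}
Performing region crossing changes on $S$, and switching the crossings of $\odd(S)$, give two diagrams of the same link.
\end{proposition}

\begin{proof}
The two operations agree at every crossing whose corners lie in four different regions. Suppose that two corners at a crossing $p$ lie in one region. They are opposite, because adjacent corners have different checkerboard colors. Joining them inside the region gives a simple closed curve $C$ that meets the projection only at $p$; in other words, $p$ is \emph{nugatory}. A full turn of the part of the link inside $C$, in the suitable direction, switches $p$ and restores everything else. This isotopy is available whatever the other crossings are, so the differences between the two diagrams can all be removed by isotopies.
\end{proof}

\section{The proof of the main theorem}

Call a set $P$ of crossings \emph{even} if each component, traveled once around, passes through $P$ an even number of times. A self-crossing in $P$ is passed twice.

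\begin{proposition}[cf.\ {[6, 8]}]
A set $P$ of crossings is of the form $\odd(S)$ if and only if it is even.
\end{proposition}

\begin{proof}
Given $S$, paint an edge red if exactly one of its two sides belongs to $S$, and blue otherwise. Consider either strand at a crossing $p$. The two sides of this strand just before $p$ and its two sides just after $p$ are the four corners at $p$. Hence
\begin{equation}
p\in\odd(S)\iff\text{the strand changes color at }p. \tag{$*$}
\end{equation}
A closed component changes color an even number of times, so $\odd(S)$ is even.

Conversely, if $P$ is even, we can paint each component red and blue so that its color changes exactly when it passes through $P$. At a crossing in $P$ one red arc ends on each of the two strands, and at any other crossing each strand keeps its color. So the red arcs join up into closed curves, whose only multiple points are transverse double points. Take a checkerboard coloring for these curves alone, and let $S$ be the set of regions of $D$ lying in its black part. The edges with exactly one side in $S$ are precisely the red ones, so $(*)$ gives $\odd(S)=P$.
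\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Let $P$ be any unknotting set of $D$. Switching a crossing that $K_i$ passes once changes $\lambda_i$ by $\pm1$, and switching one that it passes twice or not at all leaves $\lambda_i$ unchanged. Once all of $P$ is switched, $\lambda_i$ is zero. So the original $\lambda_i$ has the parity of the number of passages of $K_i$ through $P$. That is,
\[
P\text{ is even}\iff L\text{ is proper}.
\]
By Proposition 2.1, region crossing change is an unknotting operation on $D$ if and only if some unknotting set has the form $\odd(S)$. By Proposition 3.1, this happens if and only if some unknotting set is even. Since unknotting sets exist, this is equivalent to $L$ being proper.
\end{proof}

\section{Region crossing change and admissible sets}

Following [4], call a set of crossings \emph{admissible} if some region crossing changes switch these crossings and no others. This notion concerns the diagram rather than the link, so nugatory crossings can no longer be ignored. The argument below is a version of the repair in [10] and [5], which is the step that the proof of Theorem 1.3 avoids.

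\begin{theorem}[Cheng {[4, Section 4]}, for non-split diagrams]
A set of crossings of a link diagram is admissible if and only if it is even.
\end{theorem}

\begin{proof}
The set switched by $S$ differs from $\odd(S)$ only at nugatory crossings. Let $p$ be nugatory, let $C$ be a curve for $p$ as in Proposition 2.1, and let $\Delta$ be the disk it bounds. A strand entering $\Delta$ at $p$ can leave only through $p$, so it traces a loop in $\Delta$. In particular $p$ is a self-crossing and does not affect evenness. Proposition 3.1 now shows that admissible sets are even. Admissible sets are closed under symmetric difference, so for the converse it suffices, by the same proposition, to show that $\{p\}$ is admissible.

We use induction on the number of crossings in the interior of $\Delta$. Paint only the loop red, take its checkerboard coloring with the unbounded part white, and let $S$ be the set of regions in the black part. Then $\odd(S)=\{p\}$ by $(*)$, and the regions of $S$ lie in the interior of $\Delta$. Exactly one corner at $p$ is black, so $S$ switches $p$. Any other crossing $q$ switched by $S$ is not in $\odd(S)$, and hence has two corners in one region of $S$. The resulting curve for $q$ lies in the interior of $\Delta$ and encloses fewer crossings. By induction each such $\{q\}$ is admissible, and therefore so is $\{p\}$.
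\end{proof}

\section*{References}
{\footnotesize
\begin{itemize}
\item[{[1]}] K. Ahara, M. Suzuki, {\it An integral region choice problem on knot projection}. J. Knot Theory Ramifications 21, 1250119, 2012.
\item[{[2]}] H. Aida, {\it Unknotting operations of polygonal type}. Tokyo J. Math. 15, 111--121, 1992.
\item[{[3]}] J. Cheng, Z. Cheng, J. Xu, J. Zheng, {\it Region crossing change on surfaces}. arXiv:1908.06864.
\item[{[4]}] Z. Cheng, {\it When is region crossing change an unknotting operation?} Math. Proc. Cambridge Philos. Soc. 155, 257--269, 2013. arXiv:1201.1735.
\item[{[5]}] Z. Cheng, H. Gao, {\it On region crossing change and incidence matrix}. Sci. China Math. 55, 1487--1495, 2012.
\item[{[6]}] Z. Cheng, J. Song, {\it Region crossing change on nonorientable surfaces}. arXiv:2506.05885.
\item[{[7]}] O. T. Dasbach, H. M. Russell, {\it Equivalence of edge bicolored graphs on surfaces}. Electron. J. Combin. 25(1), P1.59, 2018.
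\item[{[8]}] K. Kawamura, {\it Region crossing change, bicolored diagram and Arf invariant}. J. Knot Theory Ramifications 30, 2021.
\item[{[9]}] H. Murakami, {\it Some metrics on classical knots}. Math. Ann. 270, 35--45, 1985.
\item[{[10]}] A. Shimizu, {\it Region crossing change is an unknotting operation}. J. Math. Soc. Japan 66, 693--708, 2014. arXiv:1011.6304.
\end{itemize}}

\end{document}
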